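\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assum}[thm]{Assumption}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\dd}{{\rm d}}

\begin{document}
\title{A short proof of the limit law for the maximal displacement of branching Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nishimori and Shiozawa found the limit law and the exact tail asymptotics of the maximal displacement of a branching Brownian motion whose branching rate is a compactly supported Kato class measure. We give a short proof of both results under the same assumptions. It rests on an exponentially weighted bound for the Feynman-Kac kernel, which follows from the spectral gap by one application of optional stopping.
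\end{abstract}

\section{Introduction}

Nishimori and Shiozawa \cite{NS22} studied the maximal displacement of a branching Brownian motion on $\R^d$ in which reproduction is confined to a compact set. The purpose of this paper is to reprove their theorems, in full generality, by a much shorter argument.

In this model, particles branch at a rate given by a Kato class measure $\mu$ with compact support, and the offspring law at $x$ has mean $Q(x)$. Suppose that the bottom $\lambda$ of the spectrum of $-\Delta/2-(Q-1)\mu$ is negative. Let $h$ be the corresponding eigenfunction, $k=\sqrt{-2\lambda}$, and $L_t$ the largest norm of a particle at time $t$. Under a second moment condition on the offspring law, \cite{NS22} establishes the following.
\begin{enumerate}
\item[(i)] The variable $L_t-\frac{k}{2}t-\frac{d-1}{2k}\log t$ converges in law, on the event of regular growth, to a randomly shifted Gumbel variable.
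\item[(ii)] For radii $R(t)$ beyond this centering and with speed less than $k$, the probability that $L_t>R(t)$ is asymptotic to the expected number of particles of norm greater than $R(t)$.
\end{enumerate}

For $d=1$, assertion (i) goes back to Lalley and Sellke \cite{LS88} for continuous branching rates, and to Bocharov and Harris \cite{BH16} for a point catalyst. Carmona and Hu \cite{CH14} treated catalytic branching random walks. Bocharov \cite{Bo19} obtained a Poisson limit near the frontier for the point catalyst, using the explicit transition density, and Nishimori \cite{N21} extended it to Kato class measures for $d=1,2$ by the method of \cite{NS22}. For binary branching at continuous rates, Hebbar and Koralov \cite{HK26} recently obtained Poisson limits in all dimensions by computing all moments. Their input is the global asymptotics of the fundamental solution due to Koralov and Vainberg \cite{KV21}.

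Outside the explicitly solvable case, much of the difficulty in the moment method lies in showing that the Feynman-Kac kernel $p_t^\nu(x,y)$, $\nu=(Q-1)\mu$, is close to $e^{-\lambda t}h(x)h(y)$ when $|y|$ is of order $t$. The spectral gap alone does not give this, since $h(y)$ is then exponentially small. In \cite[Section 3 and Appendix]{NS22}, the difference is expanded by Duhamel's formula and the resulting Gaussian integrals are estimated in several regimes. The limit law then takes further work: the dependence of the estimates on the shift of the radius is tracked, the estimates are made uniform over all compact sets of starting points, and four limits are taken in succession.

Here we replace all of this by the inequality
\begin{equation}\label{eq:intro}
\left|p_t^\nu(x,y)-e^{-\lambda t}h(x)h(y)\right|\le Ce^{\beta^2t/2+\beta|x|-\beta|y|}
\quad (t\ge1,\ x,y\in\R^d),
\end{equation}
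valid for every $\beta<k$ close enough to $k$. Its proof takes a few lines. The spectral gap gives \eqref{eq:intro} for $y$ in a ball containing the support of $\mu$. Outside the ball, the difference solves the heat equation, so an exponential martingale carries the bound to all $y$. Moreover, the weight $e^{\beta|x|}$ is integrable against $h$. We can therefore sum the errors over all particles alive at time $t/4$, and (i) follows in a single limit, with no localization of the particles.

The other ideas are borrowed. The comparison of the first two moments and the conditioning at an intermediate time are those of \cite{BH16,Bo19,NS22}, and the use of the spectral gap comes from \cite{CS07,NS22}. The stopping argument is a form of the parabolic maximum principle; probabilistic arguments of this kind are classical for the decay of eigenfunctions (see, e.g., \cite{C78}). For continuous potentials, the asymptotics in the cone $|y|\le\beta t$ implied by \eqref{eq:intro} is contained in \cite{KV21}. We use no result of \cite{NS22} or \cite{KV21}. Our inputs are the general facts on Kato class measures and the two moment formulas stated in Section \ref{sect:pre}.

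Section \ref{sect:pre} also describes the model and states the results. Section \ref{sect:fk} contains the estimates of the Feynman-Kac semigroup, and Sections \ref{sect:law} and \ref{sect:tail} deduce (i) and (ii). The letters $c$ and $C$ stand for positive constants whose values may change. They may depend on the model and on $\beta$; dependence on a point $x$ or a set $K$ is shown by a subscript. We write $f\sim g$ if $f/g\to1$.

\section{Preliminaries and results}\label{sect:pre}

\subsection{Kato class measures and Feynman-Kac semigroups}

Let $(\{B_t\}_{t\ge0},\{P_x\}_{x\in\R^d})$ be Brownian motion on $\R^d$, and let $G_\alpha(x,y)$ be its resolvent density. For $a>0$, the classical asymptotics of Bessel functions gives
\begin{equation}\label{eq:res}
G_{a^2/2}(x,y)\sim a^{(d-3)/2}(2\pi|x-y|)^{-(d-1)/2}e^{-a|x-y|}\quad(|x-y|\to\infty).
\end{equation}
For $d=1$, the two sides are equal.

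The Kato class ${\cal K}$ consists of the positive Radon measures $\mu$ for which $\sup_x\int G_\alpha(x,y)\,\mu(\dd y)\to0$ as $\alpha\to\infty$. Each $\mu\in{\cal K}$ is the Revuz measure of a positive continuous additive functional $A^\mu_t$, which increases only when $B_t$ is in the support of $\mu$ (see \cite{FOT11}). For $\nu=\nu^+-\nu^-$ with $\nu^\pm\in{\cal K}$, put $A^\nu=A^{\nu^+}-A^{\nu^-}$ and
\[
p_t^\nu f(x)=E_x\left[e^{A_t^\nu}f(B_t)\right].
\]
Let ${\cal H}^\nu=-\Delta/2-\nu$ be the self-adjoint operator of the form $\frac12\int|\nabla f|^2\,\dd x-\int f^2\,\dd\nu$ on $H^1(\R^d)$, and let $\lambda$ be the bottom of its spectrum. We need two standard facts.

\begin{enumerate}
\item[(A)] (\cite[Theorems 6.1, 7.1 and 8.1]{ABM91}.) On $L^2(\R^d)$ we have $p_t^\nu=e^{-t{\cal H}^\nu}$. This semigroup has a jointly continuous symmetric kernel, which satisfies
\begin{equation}\label{eq:gauss}
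p_t^\nu(x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t}\quad(0<t\le1,\ x,y\in\R^d).
\end{equation}
In particular, $\sup_xE_x[e^{A_1^\nu}]<\infty$.

\item[(B)] (\cite[Theorem 2.8 and Section 4]{T08}, \cite[Theorem 3.1]{BEKS94}.) Suppose that $\nu^\pm$ have compact support and $\lambda<0$. Then $\lambda$ is a simple eigenvalue. It has a bounded, continuous and strictly positive eigenfunction $h$ with $\|h\|_2=1$, and $p_t^\nu h=e^{-\lambda t}h$. The essential spectrum is $[0,\infty)$. Hence there is $\lambda_2\in(\lambda,0]$ such that $\|p_t^\nu\varphi\|_2\le e^{-\lambda_2t}\|\varphi\|_2$ for all $\varphi\in L^2(\R^d)$ orthogonal to $h$.
\end{enumerate}

\subsection{Branching Brownian motions}

Fix $\mu\in{\cal K}$ and offspring laws $\{p_n(x)\}_{n\ge0}$ depending measurably on $x\in\R^d$. Each particle moves as a Brownian motion and, given its path, survives to age $t$ with probability $e^{-A_t^\mu}$. If it dies at $z$, it is replaced with probability $p_n(z)$ by $n$ particles at $z$, which continue independently. Let $\bP_x$ be the law of the system started from one particle at $x$. Let $\{{\cal G}_t\}$ be its filtration and ${\cal G}_\infty=\sigma(\bigcup_t{\cal G}_t)$.

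We write ${\mathbf B}_t^i$ for the positions of the particles alive at time $t$, and set
\[
Z_t(f)=\sum_if({\mathbf B}_t^i),\qquad Z_t^R=\#\{i:|{\mathbf B}_t^i|>R\},\qquad L_t=\max_i|{\mathbf B}_t^i|,
\]
with $L_t=0$ if no particle is alive. Let
\[
Q(x)=\sum_nnp_n(x),\qquad V(x)=\sum_nn(n-1)p_n(x),\qquad\nu=(Q-1)\mu.
\]
Suppose that $V\mu\in{\cal K}$. Since $-1\le Q-1\le V$, we then have $\nu^\pm\in{\cal K}$. For bounded Borel $f\ge0$, the many-to-one and many-to-two formulas read
\begin{align}
\bE_x[Z_t(f)]&=p_t^\nu f(x),\label{eq:m1}\\
\bE_x[Z_t(f)^2]&=p_t^\nu(f^2)(x)+E_x\left[\int_0^te^{A_s^\nu}\left(p_{t-s}^\nu f(B_s)\right)^2\dd A_s^{V\mu}\right].\label{eq:m2}
\end{align}
They are proved in \cite[Lemma 3.3]{S08} for bounded $Q$ and $V$. For the general case, keep only the first $N$ children of each particle and let $N\to\infty$; both sides converge monotonically. Monotone convergence also extends \eqref{eq:m1} to unbounded $f\ge0$.

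\subsection{Results}

The following is \cite[Assumption 2.3]{NS22}. It is in force for the rest of the paper.

\begin{assum}\rm
The measure $\mu\in{\cal K}$ has compact support, $V\mu\in{\cal K}$, and the bottom $\lambda$ of the spectrum of ${\cal H}^\nu$ is negative.
\end{assum}

By \eqref{eq:m1} and the branching property, $M_t=e^{\lambda t}Z_t(h)$ is a nonnegative martingale. Let $M_\infty$ be its almost sure limit. Put $k=\sqrt{-2\lambda}$ and
\begin{gather*}
\Phi(\theta)=\int_{\R^d}e^{k\langle\theta,z\rangle}h(z)\,\nu(\dd z)\quad(\theta\in S^{d-1}),\\
c_d=\frac{k^{(d-5)/2}}{(2\pi)^{(d-1)/2}}\int_{S^{d-1}}\Phi(\theta)\,\dd\theta,\qquad
c_*=c_d\left(\frac k2\right)^{(d-1)/2}.
\end{gather*}
Here $\dd\theta$ is the surface measure, or the counting measure if $d=1$. These are the constants of \cite{NS22}, and they are positive by Lemma \ref{lem:h} below. The centering is
\[
R_1(t)=\frac k2t+\frac{d-1}{2k}\log t=\sqrt{\frac{-\lambda}{2}}\,t+\frac{d-1}{2\sqrt{-2\lambda}}\log t.
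\]
The first result is \cite[Theorem 2.4]{NS22}, together with its conditional form.

\begin{thm}\label{thm:law}
For all $x\in\R^d$ and $\kappa\in\R$,
\[
\lim_{t\to\infty}\bP_x(L_t>R_1(t)+\kappa)=\bE_x\left[1-\exp\left(-c_*e^{-k\kappa}M_\infty\right)\right].
\]
The same holds after conditioning both sides on any event $F\in{\cal G}_\infty$ of positive probability. The regular growth event $\{M_\infty>0\}$ is such an event.
\end{thm}

The next two results contain \cite[Theorem 2.5 and Corollary 2.6]{NS22}.

\begin{thm}\label{thm:tail}
Suppose that $R(t)-R_1(t)\to\infty$ and $\limsup_{t\to\infty}R(t)/t<k$. Then, uniformly for $x$ in compact sets,
\[
\bP_x(L_t>R(t))\sim\bE_x\left[Z_t^{R(t)}\right]\sim c_dh(x)R(t)^{(d-1)/2}e^{-\lambda t-kR(t)}\quad(t\to\infty).
\]
\end{thm}

\begin{cor}\label{cor:one}
For $R(t)$ as in Theorem {\rm\ref{thm:tail}}, $\bP_x(Z_t^{R(t)}=1\mid L_t>R(t))\to1$ uniformly for $x$ in compact sets.
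\end{cor}

Both families of radii considered in \cite{NS22} satisfy these hypotheses. The first is $\delta t+o(t)$ with $k/2<\delta<k$. The second is $\frac k2t+\frac{\gamma}{2k}\log t+b(t)$ with $\gamma\ge d-1$ and $b(t)=o(\log t)$, where $b(t)\to\infty$ if $\gamma=d-1$.

\section{Estimates of Feynman-Kac semigroups}\label{sect:fk}

Fix a closed ball $D=\{|y|\le r_0\}$ containing the support of $\mu$. Let $\sigma$ be the first time at which $B_t\in D$. Both $A^\nu$ and $A^{V\mu}$ vanish up to time $\sigma$.

\subsection{Preliminary lemma}

The behavior of $h$ at infinity is known (cf.\ \cite[Lemma 3.1]{NS22}, \cite{KV21}). We include a proof.

\begin{lem}\label{lem:h}
The function $\Phi$ is strictly positive, and
\begin{gather}
c\le(1+|y|)^{(d-1)/2}e^{k|y|}h(y)\le C\quad(y\in\R^d),\label{eq:h}\\
H(R):=\int_{|y|>R}h(y)\,\dd y\sim c_dR^{(d-1)/2}e^{-kR}\quad(R\to\infty).\label{eq:H}
\end{gather}
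\end{lem}

\begin{proof}
The eigenvalue equation says that $(k^2/2-\Delta/2)h=h\nu$ as tempered distributions. Taking Fourier transforms, we get
\begin{equation}\label{eq:rep}
h(y)=\int_DG_{k^2/2}(y,z)h(z)\,\nu(\dd z)
\end{equation}
for almost every $y$, and hence for every $y\notin D$ by continuity. Integrate \eqref{eq:rep} over a half-space disjoint from $D$. The one-dimensional marginals of $G_{k^2/2}(\cdot,0)$ have density $k^{-1}e^{-k|s|}$, so
\begin{equation}\label{eq:half}
\int_{\langle\theta,y\rangle>R}h(y)\,\dd y=k^{-2}e^{-kR}\Phi(\theta)\quad(R\ge r_0,\ \theta\in S^{d-1}).
\end{equation}
Thus the continuous function $\Phi$ is strictly positive.

Since $|r\theta-z|=r-\langle\theta,z\rangle+O(1/r)$ uniformly in $z\in D$ and $\theta$, it follows from \eqref{eq:res} and \eqref{eq:rep} that
\[
h(r\theta)=k^{(d-3)/2}(2\pi r)^{-(d-1)/2}e^{-kr}(\Phi(\theta)+o(1))\quad(r\to\infty),
\]
uniformly in $\theta$. As $h$ is continuous and positive, this gives \eqref{eq:h}. Integration in polar coordinates gives \eqref{eq:H}.
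\end{proof}

\subsection{Pointwise estimates}

\begin{lem}\label{lem:upper}
Let $K$ be compact. If $x\in K$, and if $t\ge1$ or $|x-y|\ge1$, then
\[
p_t^\nu(x,y)\le C_Ke^{-\lambda t}h(y).
\]
\end{lem}

\begin{proof}
If $t=1$, or if $t<1$ and $|x-y|\ge1$, then \eqref{eq:gauss} and \eqref{eq:h} give $p_t^\nu(x,y)\le Ce^{-c|x-y|^2}\le C_Kh(y)$. For $t>1$, apply $p_{t-1}^\nu$ to the inequality $p_1^\nu(x,\cdot)\le C_Kh$.
\end{proof}

The following proposition is the main step of the paper.

\begin{prop}\label{prop:key}
Let $\beta\in(\sqrt{-2\lambda_2},k)$. Then for all $t\ge1$ and $x,y\in\R^d$,
\begin{equation}\label{eq:key}
\left|p_t^\nu(x,y)-e^{-\lambda t}h(x)h(y)\right|\le Ce^{\beta^2t/2+\beta|x|-\beta|y|}.
\end{equation}
\end{prop}

\begin{proof}
Fix $x$ and let $w(t,y)=p_t^\nu(x,y)-e^{-\lambda t}h(x)h(y)$, so that $w(t,\cdot)=p_{t-1}^\nu w(1,\cdot)$.

If $t=1$, then \eqref{eq:key} holds because, by \eqref{eq:gauss} and \eqref{eq:h},
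\[
|w(1,y)|\le Ce^{-\beta|x-y|}+Ce^{-\beta|y|}\le Ce^{\beta|x|-\beta|y|}.
\]

If $y\in D$, we use the spectral gap. Let $\varphi_z=p_{1/2}^\nu(z,\cdot)-e^{-\lambda/2}h(z)h$ be the projection of $p_{1/2}^\nu(z,\cdot)$ onto the orthogonal complement of $h$. Then $\|\varphi_z\|_2^2\le p_1^\nu(z,z)\le C$ for all $z$. By (B),
\[
|w(t,y)|=\left|(p_{t-1}^\nu\varphi_x,\varphi_y)_{L^2}\right|\le Ce^{-\lambda_2(t-1)}\le Ce^{\beta^2t/2}.
\]
This gives \eqref{eq:key}, since $|y|\le r_0$.

Finally, let $y\notin D$, $\theta=y/|y|$ and $\tau=\sigma\wedge(t-1)$. As $A_\tau^\nu=0$, the strong Markov property yields
\[
w(t,y)=E_y\left[e^{A_{t-1}^\nu}w(1,B_{t-1})\right]=E_y[w(t-\tau,B_\tau)].
\]
Either $t-\tau=1$ or $B_\tau\in D$, so \eqref{eq:key} is already known at the point $(t-\tau,B_\tau)$. Using $|B_\tau|\ge\langle\theta,B_\tau\rangle$ and optional stopping at the bounded time $\tau$, we obtain
\[
|w(t,y)|\le Ce^{\beta^2t/2+\beta|x|}E_y\left[e^{-\beta\langle\theta,B_\tau\rangle-\beta^2\tau/2}\right]=Ce^{\beta^2t/2+\beta|x|-\beta|y|}.\qedhere
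\]
\end{proof}

\subsection{Uniform estimate}

The second moments are controlled by the next lemma (cf.\ \cite[Proposition 3.3]{CS07}).

\begin{lem}\label{lem:gamma}
The function $\Gamma(x)=E_x\left[\int_0^\infty e^{2\lambda s+A_s^\nu}\,\dd A_s^{V\mu}\right]$ is bounded on $\R^d$.
\end{lem}

\begin{proof}
Since $\nu\le V\mu$, the integral over $[0,1]$ is at most $\exp(A_1^{V\mu})$, whose expectation is bounded by (A). The Markov property at integer times therefore gives $\Gamma(x)\le C\sum_{n\ge0}e^{2\lambda n}p_n^\nu1(x)$. For $x\in D$, we have $p_n^\nu1(x)\le Ce^{-\lambda n}$ by Lemma \ref{lem:upper}, so $\Gamma$ is bounded on $D$. For $x\notin D$, we have $\Gamma(x)=E_x[e^{2\lambda\sigma}\Gamma(B_\sigma);\sigma<\infty]\le\sup_D\Gamma$.
\end{proof}

\section{Proof of Theorem \ref{thm:law}}\label{sect:law}

Let $\eta(t,R)=e^{-\lambda t}H(R)$. We first show that $\bP_x(L_t>R)$ is close to $\eta(t,R)h(x)$, with an error that is explicit in $x$.

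\begin{prop}\label{prop:tail}
Let $\beta\in(\sqrt{-2\lambda_2},k)$. For all $x\in\R^d$, $t\ge1$ and $r_0+1\le R\le\beta t$,
\begin{gather}
\left|\bE_x[Z_t^R]-\eta(t,R)h(x)\right|\le C\eta(t,R)e^{\beta|x|-ct},\label{eq:first}\\
0\le\bE_x[Z_t^R]-\bP_x(L_t>R)\le C\eta(t,R)^2.\label{eq:second}
\end{gather}
\end{prop}

\begin{proof}
Integrate \eqref{eq:key} over $|y|>R$. By \eqref{eq:m1}, the left side of \eqref{eq:first} is at most $CR^{d-1}e^{\beta^2t/2+\beta|x|-\beta R}$. On the other hand, $\eta(t,R)\ge ce^{k^2t/2-kR}$ by \eqref{eq:H}. Since $R\le\beta t$, the ratio of these two quantities is at most
\[
CR^{d-1}e^{\beta|x|}e^{-(k-\beta)\{(k+\beta)t/2-R\}}\le Ct^{d-1}e^{\beta|x|}e^{-(k-\beta)^2t/2}.
\]
This proves \eqref{eq:first}.

Every integer $n\ge0$ satisfies $0\le n-{\bf 1}_{\{n\ge1\}}\le n(n-1)$. So for \eqref{eq:second} it suffices to bound $\bE_x[Z_t^R(Z_t^R-1)]$. Let $f={\bf 1}_{\{|y|>R\}}$. Since $R\ge r_0+1$, Lemma \ref{lem:upper} gives $p_{t-s}^\nu f(z)\le Ce^{\lambda s}\eta(t,R)$ for all $z\in D$ and $s\in[0,t]$. As $A^{V\mu}$ increases only when $B_s\in D$, we get from \eqref{eq:m1} and \eqref{eq:m2}
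\[
\bE_x[Z_t^R(Z_t^R-1)]=E_x\left[\int_0^te^{A_s^\nu}\left(p_{t-s}^\nu f(B_s)\right)^2\dd A_s^{V\mu}\right]\le C\eta(t,R)^2\,\Gamma(x).
\]
Lemma \ref{lem:gamma} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:law}}]
Fix $x$ and $\kappa$. Put $R=R_1(t)+\kappa$, $T=t/4$ and $\eta=\eta(t,R)$. By \eqref{eq:H},
\begin{equation}\label{eq:eta}
\eta\to c_*e^{-k\kappa}\quad(t\to\infty).
\end{equation}
Choose $\beta\in(\sqrt{-2\lambda_2},k)$ with $\beta>2k/3$. Then $r_0+1\le R\le\beta(t-T)$ for large $t$, so Proposition \ref{prop:tail} applies at time $t-T$. Write $u(y)=\bP_y(L_{t-T}>R)$ and $\eta'=\eta(t-T,R)=e^{\lambda T}\eta$. Using $|1-a-e^{-a}|\le a^2/2$ for $a\ge0$ and the boundedness of $h$, we find that for all $y\in\R^d$,
\begin{equation}\label{eq:onepart}
\left|1-u(y)-e^{-\eta'h(y)}\right|\le C\eta'\left(\eta'+e^{-ct}\right)e^{\beta|y|}.
\end{equation}

By the branching property and the definition of $M_T$,
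\[
\bP_x(L_t\le R\mid{\cal G}_T)=\prod_i\left(1-u({\mathbf B}_T^i)\right),\qquad
e^{-\eta M_T}=\prod_ie^{-\eta'h({\mathbf B}_T^i)},
\]
where an empty product equals $1$. For numbers in $[0,1]$ we have $|\prod a_i-\prod b_i|\le\sum|a_i-b_i|$. Hence \eqref{eq:onepart}, \eqref{eq:m1} and Lemma \ref{lem:upper} give
\begin{align*}
\bE_x\left|\bP_x(L_t\le R\mid{\cal G}_T)-e^{-\eta M_T}\right|
&\le C\eta'\left(\eta'+e^{-ct}\right)\int_{\R^d}p_T^\nu(x,y)e^{\beta|y|}\,\dd y\\
&\le C_x\eta\left(\eta e^{\lambda T}+e^{-ct}\right)\int_{\R^d}h(y)e^{\beta|y|}\,\dd y.
\end{align*}
The last integral is finite by \eqref{eq:h}, because $\beta<k$. So the right side tends to $0$. By \eqref{eq:eta} and bounded convergence,
\begin{equation}\label{eq:L1}
\bP_x(L_t\le R\mid{\cal G}_{t/4})\to\exp\left(-c_*e^{-k\kappa}M_\infty\right)\quad\text{in }L^1(\bP_x).
\end{equation}
Taking expectations proves the first assertion.

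If $F\in{\cal G}_s$ for some $s<\infty$, then \eqref{eq:L1} also gives
\[
\bP_x(\{L_t\le R\}\cap F)\to\bE_x\left[\exp\left(-c_*e^{-k\kappa}M_\infty\right);F\right].
\]
Every $F\in{\cal G}_\infty$ is approximated in probability by such events, so this convergence holds for all $F\in{\cal G}_\infty$. Finally, \eqref{eq:m2} with $f=h$ gives $\bE_x[M_t^2]\le\|h\|_\infty^2(1+\Gamma(x))$. Thus $M_t$ is bounded in $L^2$, so $\bE_x[M_\infty]=h(x)>0$ and $\bP_x(M_\infty>0)>0$.
\end{proof}

\section{Proofs of Theorem \ref{thm:tail} and Corollary \ref{cor:one}}\label{sect:tail}

\begin{proof}[Proof of Theorem {\rm\ref{thm:tail}}]
Choose $\beta\in(\sqrt{-2\lambda_2},k)$ with $\beta>\limsup_{t\to\infty}R(t)/t$, and write $\eta=\eta(t,R(t))$. By \eqref{eq:H},
\[
\eta\sim c_dR(t)^{(d-1)/2}e^{-\lambda t-kR(t)}=c_d\left(\frac{R(t)}t\right)^{(d-1)/2}e^{-k(R(t)-R_1(t))}\to0.
\]
By Proposition \ref{prop:tail}, both $\bE_x[Z_t^{R(t)}]$ and $\bP_x(L_t>R(t))$ equal $\eta\,(h(x)+o(1))$, uniformly on compact sets. The assertion follows because $h$ is bounded away from $0$ on such sets.
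\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:one}}]
We have $\bP_x(Z_t^R\ge2)\le\bE_x[Z_t^R]-\bP_x(L_t>R)$. Take $R=R(t)$, divide by $\bP_x(L_t>R(t))$, and apply Theorem \ref{thm:tail}.
\end{proof}

\begin{rem}\rm
For $d=1$, the same proofs give the versions for the rightmost particle stated in \cite[Remark 2.7]{NS22}. Replace the set $\{|y|>R\}$ by $(R,\infty)$ throughout. By \eqref{eq:half}, $H(R)$ becomes $k^{-2}\Phi(1)e^{-kR}$ for $R\ge r_0$, so both $c_d$ and $c_*$ become $k^{-2}\Phi(1)$.
\end{rem}

\end{document}
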